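\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sgn}{\mathrm{sign}_K}
\newcommand{\San}{\Sigma^{\mathrm{an}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\res}{\mathrm{res}}
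\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Witt maps and Gysin classes]{Witt maps, K-homology orientations and the functoriality of Gysin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Banagl and Piazza used the signature operator to attach a class in $\KK(X,Y)[\frac12]$ to two kinds of maps $X\to Y$ of smoothly stratified spaces: fiber bundles with Witt fibers and normally non-singular inclusions. They left open whether the product of the classes of an inclusion and of a bundle depends only on the composite map. We prove that it does. More generally, we construct a functor $\Sigma$ on all oriented \emph{Witt maps} of compact pseudomanifolds. These are the maps that are submersions with Witt fibers in the directions normal to the strata of the target. The functor extends both constructions and preserves signature classes. We also show that the class of a bundle is a topological invariant, and we define it for topological bundles with singular fibers. For inclusions, on the other hand, topological invariance fails, even rationally and for bi-Lipschitz homeomorphisms that are smooth on every stratum.
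\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and main results}

Let $X$ be a closed oriented smoothly stratified Witt pseudomanifold of dimension $n$. The signature operator of a wedge metric has a class in analytic K-homology \cite{ALMP12}. Its normalization
\[
\sgn(X)=2^{-\lfloor n/2\rfloor}[D_X^{\mathrm{sign}}]\in \K_n(X)[\tfrac12]
\]
is the analytic counterpart of the orientation of Sullivan \cite{Sul71} and Siegel \cite{Sie83}. For manifolds, such orientations are part of a wrong-way functor. This is due to Connes and Skandalis \cite{CS84} for K-oriented maps, and to Hilsum \cite{Hil89} for oriented maps of Lipschitz manifolds.

For singular spaces, Banagl \cite{Ban25} showed that the Siegel--Sullivan orientation is preserved by Gysin restriction and by transfer along PL bundles with manifold fibers. Albin, Banagl and Piazza \cite{ABP1} then constructed bivariant classes $\San(p)$ for oriented bundles with Witt fibers and $\San(i)$ for oriented normally non-singular inclusions. They proved that both preserve $\sgn$, and that each of the two constructions is functorial by itself. In \cite{ABP2} they identified the resulting Gysin maps with topological ones, for inclusions and for bundles with compact Lie structure group.

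It was left open in \cite[Remark 1.1]{ABP1} whether the two constructions fit together: if $f=p\circ i$, does $\San(i)\otimes\San(p)$ depend only on $f$? For manifolds one compares two factorizations inside their fiber product. This breaks down for singular spaces, whose diagonals have no normal bundle.

We answer the question for a class of maps that is defined by a local condition. A \emph{thickening} of a smooth stratified map $f:X\to Y$ is an extension of $f$ to a neighborhood of $X\times 0$ in some $X\times\R^k$ which is locally a projection with Witt fiber. We call $f$ a \emph{Witt map} if it has thickenings locally on $X$; see Definition \ref{def:wittmap}. Equivalently, in a chart $\R^h\times C(L)$ centered at $f(x)$, the component of $f$ in $C(L)$ is, near $x$, a projection with Witt fiber. Bundles with Witt fibers, normally non-singular inclusions, their composites in any order, and all smooth maps from a Witt space to a manifold are Witt maps.

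\begin{mainthm}\label{A}
Compact smoothly stratified pseudomanifolds and oriented Witt maps form a category. Every morphism $f:X\to Y$ has a class $\Sigma(f)\in\KK^{\dim X-\dim Y}(X,Y)[\frac12]$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $f=p\circ i$, with $i$ an oriented normally non-singular inclusion and $p$ an oriented bundle with Witt fibers, then $\Sigma(f)=\San(i)\otimes\San(p)$. In particular this product is independent of the factorization.
\item $\Sigma(\id)=1$ and $\Sigma(g\circ f)=\Sigma(f)\otimes\Sigma(g)$.
\item If $X$ and $Y$ are oriented Witt spaces, and $f$ carries the induced orientation, then $\Sigma(f)\otimes\sgn(Y)=\sgn(X)$.
\item $\Sigma(f)$ depends only on the underlying continuous map, its orientation, and the smooth stratified structure of the target $Y$.
\end{enumerate}
\end{mainthm}

For bundles no smooth structure is needed at all. Topological Witt submersions are defined in \S\ref{ss:cycles}; they include all topological bundles whose fiber is a Witt space.

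\begin{mainthm}\label{B}
Every oriented topological Witt submersion $p:X\to Y$ of compact ENRs has a class $\Sigma(p)\in\KK^*(X,Y)[\frac12]$. These classes are functorial and commute with base change along continuous maps. If $p$ is a smoothly stratified bundle, then $\Sigma(p)=\San(p)$. Hence $\San(p)$ is a topological invariant.
\end{mainthm}

In view of Novikov's theorem and of Hilsum's work, one would next expect that $\Sigma(f)$ is always a topological invariant, or at least a Lipschitz invariant. One might also hope to define it for all maps, as for manifolds. Both statements are false.

\begin{mainthm}\label{C}
Let $X$ be the suspension of $S^3\times S^6$.
\begin{enumerate}[\rm(i)]
\item There are oriented normally non-singular inclusions $j:X\to Y$ and $j':X\to Y'$ into closed oriented Witt spaces, and an orientation preserving homeomorphism $h:Y'\to Y$ with $hj'=j$, such that $j^!\circ h_*\ne j'^!$ on rational K-homology. The map $h$ is bi-Lipschitz and is a diffeomorphism on each stratum. Moreover $\id_X=p'\circ j'$ for a topologically trivial sphere bundle $p'$ with $\Sigma(j')\otimes\Sigma(p')\neq1$.
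\item The functor $\Sigma$ does not extend to all continuous maps of closed oriented Witt spaces.
\end{enumerate}
\end{mainthm}

Thus the dependence on the smooth structure of the target in Theorem \ref{A}(iv) cannot be removed.

\subsection{Organization of the paper}
To compare two factorizations we move the target by a family of diffeomorphisms. This produces a single thickening, which can be compared with each of them. The submersions that arise are not proper, and their pull-backs to manifolds need not be smoothly stratified, so we treat them topologically.
In \textbf{Section \ref{s:abs}} we construct a local and multiplicative signature class for topological Witt spaces.
In \textbf{Section \ref{s:top}} we use it to define the classes of topological submersions.
\textbf{Section \ref{s:smooth}} treats Witt maps and the comparison with the analytic classes, and proves Theorems \ref{A} and \ref{B}.
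\textbf{Section \ref{s:limits}} proves Theorem \ref{C}.

\subsection{Further remarks}

\begin{remark}
Topologically invariant classes of self-dual sheaves in $\mathrm{KO}[\frac12]$-homology were announced by Cappell, Shaneson and Weinberger \cite{CSW91}, and we do not claim the topological invariance of $\sgn(X)$ as new. We include a construction because we need locality and a product formula for spaces that are only locally triangulable. Its plan, including the finiteness condition and the passage to direct summands away from $2$, follows Ranicki and Weiss \cite{RaW10}; see also Woolf \cite{Woo08}. We implement it with the convolution functors of Kashiwara and Schapira \cite{KS18}.
\end{remark}

\begin{remark}
Transfer by pull-back of bordism cycles is classical \cite{BRS76}, and our correspondences are modeled on those of \cite{CS84,EM10}. Moving the target is the device behind Thom's parametric transversality theorem. Fulton and MacPherson \cite{FM81} and Emerson and Meyer \cite{EM10} include an equivalence class of factorizations in the data of a normally non-singular map. By Theorems \ref{A} and \ref{C}, for signature classes this is unnecessary in the smooth setting and necessary in the topological one. Theorem \ref{C}(i) is in the spirit of Stone's counterexample in block bundle theory \cite{Sto70}. We prove nothing at the prime $2$.
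\end{remark}

\subsection{Notation}
From now on all K-groups are tensored with $\Z[\frac12]$ and graded modulo $2$. We write
\[
\KK(X,Y)=\KK(C_0(X),C_0(Y)),\qquad \K_*(X)=\KK^*(X,\pt),\qquad \K_*(A,A')=\K_*(A\setminus A').
\]
A proper map $g:X\to Y$ has a class $[g]\in\KK(Y,X)$ with $g_*=[g]\otimes-$, and we put $f^!=\Sigma(f)\otimes -$. A \emph{pair} is a pair of compact polyhedra.

Total spaces are oriented with the fiber first. Euclidean parameter spaces $\R^k,\R^l,\R^m$ are always even-dimensional, so they introduce no signs. The class $\beta_k\in\K^0(\R^k)$ is normalized by $\beta_k\otimes\sgn(\R^k)=1$. Smooth stratified spaces, their products and maps, and the resolution $\res(X)$ are those of \cite[\S2]{ABP1}. Our references to \cite{ABP1} follow the version dated May 19, 2025.

\section{The signature class of a topological Witt space}\label{s:abs}

\subsection{Topological Witt spaces}
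We use bounded derived categories of sheaves of real vector spaces. All functors are derived, $\D$ is Verdier duality, and constructible means $\R$-constructible \cite{KS90}.

\begin{defn}
A \textbf{topological Witt space} of dimension $n$ is a second countable Hausdorff space that is locally homeomorphic to open subsets of $n$-dimensional PL Witt pseudomanifolds without boundary. An orientation is an orientation of its manifold locus.
\end{defn}

Products of topological Witt spaces are topological Witt spaces. So are smoothly stratified Witt pseudomanifolds, since they can be triangulated \cite{Gor78}.

We recall some facts from \cite{GM83} and \cite[Chapter V]{Bor84}. On a PL Witt space let $\IC$ be the middle perversity intersection complex, normalized to be $\R$ in degree $0$ on the regular part. It is a topological invariant. It has no negative local self-extensions, and its endomorphisms are determined on any dense open set. An orientation extends uniquely to an isomorphism $\IC\to\D\IC[-n]$, which is symmetric by uniqueness. On a product, $\IC$ and its form are the external products of those of the factors.

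By \cite[3.2.4]{BBD82} these complexes glue. So an oriented topological Witt space $V$ has a complex $\IC_V$ with a nondegenerate symmetric form, compatible with open subsets and with products. As $\IC_V$ is cohomologically constructible, the map $H^*(C';\IC_V)\to H^*(C;\IC_V)$ has finite rank whenever $C,C'$ are compact and $C\subset\operatorname{int}C'$ \cite[V.3]{Bor84}.

\begin{thm}\label{t:abs}
Let $V$ be an oriented topological Witt space of dimension $n$, let $(A,A')$ be a pair, and let $g:V\to A\setminus A'$ be proper. There is a class $[V,g]\in\K_n(A,A')$, depending only on the oriented homeomorphism type of $(V,g)$, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $\phi:(A,A')\to(B,B')$ is continuous and $V'=(\phi g)^{-1}(B\setminus B')$, then $\phi_*[V,g]=[V',\phi g]$.
\item $[V_1\times V_2,g_1\times g_2]=[V_1,g_1]\times[V_2,g_2]$.
\item If $V$ is the interior of a compact smooth manifold with boundary, then $[V,\id]=\sgn(V)$.
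\end{enumerate}
\end{thm}

The rest of this section is devoted to the proof.

\subsection{Sheaves up to small errors}
Give $\R^N$ the sup norm, and let $A^\eps$ be the closed $\eps$-neighborhood of a set $A$. For a compactly supported complex $F$, let $T_\eps F$ be its convolution with the constant sheaf on the cube $\{0\}^\eps$. The stalk of $T_\eps F$ at $y$ is $\Gamma(\{y\}^\eps;F)$, and restriction gives a natural map $\tau_\eps:T_\eps F\to F$.

The functor $T_\eps$ is an equivalence and preserves constructibility. We have $T_\eps T_\delta=T_{\eps+\delta}$, compatibly with $\tau$, and $\D T_\eps=T_\eps^{-1}\D$. (See \cite{KS18}; for cubes, take products of the one-dimensional case.) Call $F$ \emph{$\eps$-small} if $\tau_\eps$ vanishes on $F$. This notion has three elementary properties.
\begin{enumerate}[(S1)]
\item If $F$ is $\eps$-small, then so are $\D F$ and $F\boxtimes G$, for any $G$.
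\item If two terms of a distinguished triangle are $\eps$-small and $\delta$-small, the third is $(\eps+\delta)$-small. The cone of $\tau_\eps$ is $2\eps$-small. If $F'\to F$ has an $\eps$-small cone, then $\tau_\eps:T_\eps F\to F$ factors through $F'$.
\item Let $\phi:\R^N\to\R^{N'}$ be continuous, with $|\phi(x)-\phi(x')|\le\eps$ whenever $x\in\operatorname{supp}F$ and $|x-x'|\le\delta$. If $F$ is $\delta$-small, then $\phi_!F$ is $\eps$-small.
\end{enumerate}
Here (S1) follows from the formula for $\D T_\eps$ and from $\tau_\eps=\tau_\eps\boxtimes\tau_\eps$ on external products. Property (S2) is a diagram chase using the naturality of $\tau$. For (S3), pull back along the map $(x',x)\mapsto(\phi(x'),x)$ from $\{|x'-x|\le\delta\}$ to $\{|y-\phi(x)|\le\eps\}$, over $x\in\operatorname{supp}F$. This factors $\tau_\eps$ on $\phi_!F$ through $\phi_!\tau_\delta$.

Sequences $(F_i)_{i\in\mathbb N}$ of complexes supported in a common compact set form a triangulated category under termwise operations. Consider the sequences such that $F_i$ is $\eps_i$-small for all large $i$, for some $\eps_i\to0$. They form a thick subcategory, and we let $\cS$ be the Verdier quotient by it. By (S2), the maps $(\tau_{\eps_i})$ with $\eps_i\to0$ are invertible in $\cS$. Also by (S2), every morphism of $\cS$ is represented, for large $i$, by maps
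\begin{equation}\label{e:roof}
T_{\eps_i}F_i\longrightarrow G_i,\qquad \eps_i\to0.
\end{equation}
By (S1) and (S3), duality, external products and continuous push-forwards descend to $\cS$.

Let $A\subset\R^N$ be a compact polyhedron. A sequence \emph{shrinks to $A$} if $\operatorname{supp}F_i\subset A^{\eps_i}$ for large $i$, with $\eps_i\to0$. Let $\cS(A)\subset\cS$ be the thick subcategory generated by such sequences. Let $\cT(A)$ be the thick subcategory generated by those whose terms are constructible. By \eqref{e:roof}, in both cases the generators are closed under cones up to isomorphism, so every object is a summand of a generator. For a pair, put
\[
\cT(A,A')=\text{the thick subcategory of }\cS(A)/\cS(A')\text{ generated by }\cT(A).
\]
Biduality and the map $\D F\boxtimes\D G\to\D(F\boxtimes G)$ are isomorphisms for constructible complexes, hence for their summands. So $\cT(A,A')$ is a triangulated category with duality, and external products preserve the dualities.

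\begin{lemma}\label{l:factor}
Every morphism from an object of $\cT(A)$ to an object of $\cS(B)$ factors through an object of $\cT(A\cap B)$. Consequently $\cT(A)/\cT(A\cap B)\to\cS/\cS(B)$ is fully faithful, and the same holds with $\cS$ replaced by any $\cS(A_1)$ with $A_1\supset A\cup B$.
\end{lemma}

\begin{proof}
It suffices to treat generators. If $G_i$ is supported in the closed set $B^{\delta_i}$, then \eqref{e:roof} factors through the restriction of $T_{\eps_i}F_i$ to $B^{\delta_i}$. These restrictions are constructible, and by compactness they shrink to $A\cap B$. The second assertion follows by the standard criterion for Verdier quotients \cite[\S10.2]{KS06}.
\end{proof}

Call $F$ \emph{tame off $A'$} if $H^*(C';F)\to H^*(C;F)$ has finite rank for all compact sets $C,C'$ with $C\subset\operatorname{int}C'$ and $C'\cap A'=\emptyset$.

\begin{lemma}\label{l:approx}
A sequence that shrinks to $A$, and whose terms are tame off $A'$, belongs to $\cT(A,A')$.
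\end{lemma}

\begin{proof}
Fix one term $F$, supported in $A^\delta$, and a cubical grid of mesh $\eta$. Put $\eps=(N+2)\eta$. For $0\le j\le N+1$ let
\[
Z^j=\bigcup_Q Q\times Q^{j\eta}\subset\R^N\times\R^N,\qquad G^j=\pr_{1!}\big((\pr_2^*F)_{Z^j}\big),
\]
where $Q$ runs over the closed $N$-cubes of the grid. Restriction factors $\tau_\eps$ as
\[
T_\eps F\to G^{N+1}\to\dots\to G^0\to F.
\]
Over an open cell $\sigma$ of the grid, $Z^j$ is a product $\sigma\times Z^j_\sigma$. So $G^j|_\sigma$ is constant with value $\Gamma(Z^j_\sigma;F)$. Moreover $Z^j_\sigma\subset\operatorname{int}Z^{j+1}_\sigma$.

Let $O$ be the complement of the union of the closed cubes that meet $(A')^\eps$, and let $G^j_O$ be the extension by zero of $G^j|_O$. By tameness, each map $G^{j+1}_O\to G^j_O$ has finite rank on every cell, and only finitely many cells are involved. Filter by skeleta. On each of the $N+1$ graded pieces these maps factor through constructible complexes, so they vanish in the Verdier quotient by constructible complexes.

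A composite of $N+1$ maps, each vanishing on the graded pieces of an $(N+1)$-step filtration, is zero. Hence $G^{N+1}_O\to G^0_O$ factors through a constructible complex $C$. After restricting $C$, we may assume that it is supported in $A^{\delta+\eps}$.

Do this for every term $F_i$, with $\eta_i\to0$. The cones of the maps $G^j_O\to G^j$ shrink to $A'$. So these maps, like $\tau$, become invertible in $\cS(A)/\cS(A')$. There the identity of $(F_i)$ therefore factors through $(C_i)$.
\end{proof}

\subsection{A homology theory}
For a $\Q$-linear triangulated category with duality, let $W_n$ be the Witt group of nondegenerate graded-symmetric forms $F\to\D F[-n]$. Up to reindexing these are Balmer's groups. We use three facts; see \cite{Bal05} for a survey.
\begin{itemize}
\item A thick subcategory stable under duality gives a natural long exact localization sequence \cite{Bal00}.
\item A fully faithful duality preserving functor is called \emph{dense} if every object of the target is a summand of an object in the image. A dense functor induces an isomorphism on $W_*[\frac12]$ \cite[Appendix A]{HS04}.
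\item Duality preserving pairings induce products, which commute with boundary maps up to sign \cite{GN03}.
\end{itemize}
Define
\[
h_n(A,A')=W_n(\cT(A,A'))[\tfrac12],\qquad R=\Big(\prod_{\mathbb N}\Z\Big/\bigoplus_{\mathbb N}\Z\Big)[\tfrac12].
\]

\begin{prop}\label{p:h}
The functor $h_*$ is a homology theory on pairs, with external products. Its coefficient ring is $R[t^{\pm1}]$, where $t$ is the class in degree $4$ of the cohomology of $\mathbb{CP}^2$.
\end{prop}

\begin{proof}
Extend a map of pairs to a continuous map $\phi$ of the ambient Euclidean spaces. Then $\phi_!$ commutes with duality and takes constructible complexes with compact support to tame ones. By Lemma \ref{l:approx} it induces a map on $h_*$.

The forms on the skyscrapers $\R_{\{0\}}$ and $\R_{\{1\}}$ have the same class in $h_0([0,1])$, because $\R_{[0,1]}\to\R_{\{0\}}\oplus\R_{\{1\}}$ is a Lagrangian for their difference. Taking external products, the two inclusions of $(A,A')$ into $(A,A')\times[0,1]$ induce the same map. This proves homotopy invariance, and also independence of the extension $\phi$.

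By Lemma \ref{l:factor}, $\cT(A)/\cT(A')\to\cT(A,A')$ is dense, so localization gives the exact sequence of a pair.

Let $A=A_1\cup A_2$. Modulo $\cS(A_2)$, a constructible sequence shrinking to $A$ is isomorphic to its restriction to $A_1^{\eps_i}$, for suitable $\eps_i\to0$. Hence, by Lemma \ref{l:factor}, $\cT(A_1)/\cT(A_1\cap A_2)$ is dense in both $\cT(A_1,A_1\cap A_2)$ and $\cT(A,A_2)$. This is excision.

Finally, $\cT(\R^0)$ consists of sequences of complexes with finite-dimensional cohomology, modulo those that are eventually zero. Its Witt groups are computed termwise, by the signature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abs}]
Regard $g$ as a map to $\R^N$. The complex $g_!\IC_V$ is supported in $A$ and is tame off $A'$. It carries a symmetric form which is nondegenerate off $A'$. By Lemma \ref{l:approx}, the constant sequence defines a class $\{V,g\}\in h_n(A,A')$.

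These classes satisfy (b). They satisfy (a) because $(\phi g)_!\IC_{V'}\to(\phi g)_!\IC_V$ respects the forms and has a cone supported in $B'$.

Let $M$ be a compact oriented manifold with interior $M^\circ$. The boundary of $\{M^\circ,\id\}$ is represented by the cone of $\R_{M^\circ}\to\R_M$ with its induced form. So it equals $\{\partial M,\id\}$, up to a sign depending on the dimension. We therefore obtain a multiplicative natural transformation $\Omega^{\mathrm{SO}}_*\to h_*$ which commutes with boundary maps up to sign. On coefficients it sends $M^{4j}$ to $\sigma(M)t^j$, where $\sigma$ is the signature.

By Sullivan's Conner--Floyd theorem \cite{Sul71}, \cite[Chapter 4]{MM79},
\[
k_*(A,A')=\Omega^{\mathrm{SO}}_*(A,A')\otimes_{\Omega_*^{\mathrm{SO}}}\Z[\tfrac12][t^{\pm1}]
\]
is a homology theory. Since $R$ is torsion-free, $k_*\otimes R$ is a homology theory too. The multiplicative transformation $k_*\otimes R\to h_*$ is bijective on coefficients, hence on all pairs.

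The shift $(F_i)\mapsto(F_{i+1})$ acts on $h_*$ and fixes constant sequences. On $k_*\otimes R$ it therefore acts through the shift of $R$. Write $k_n(A,A')=\Lambda[\frac12]$ with $\Lambda$ a finitely generated abelian group. Then
\[
k_n(A,A')\otimes R=\Big(\prod\Lambda\Big/\bigoplus\Lambda\Big)[\tfrac12].
\]
A shift invariant element of $\prod\Lambda/\bigoplus\Lambda$ is eventually constant, and localization is exact. So the fixed subgroup is $k_n(A,A')\otimes1\cong k_n(A,A')$, and it contains $\{V,g\}$.

Finally, $[g:M\to A]\mapsto g_*\sgn(M)$ defines a multiplicative natural transformation $\theta:k_*\to\K_*$, under which $t$ acts as $\frac14$; see \cite{RoW06} and \cite[\S4.2]{ABP1}. The classes $[V,g]=\theta\{V,g\}$ satisfy (a), (b) and (c).
\end{proof}

\section{Transfer along a topological submersion}\label{s:top}

\subsection{Cycles}\label{ss:cycles}
Let $E$ and $B$ be second countable locally compact Hausdorff spaces. A map $q:E\to B$ is a \textbf{topological Witt submersion} if each point of $E$ has a neighborhood homeomorphic over $B$ to $W\times B'$. Here $B'\subset B$ is open and $W$ is a topological Witt space of a fixed dimension. The submersion is \emph{oriented} if the spaces $W$ are oriented and the changes of chart preserve the orientations of the fibers.

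Such maps are stable under composition and under arbitrary pull-back. If $B$ is an oriented topological Witt space, so is $E$.

\begin{defn}
A \textbf{cycle} over a compact ENR $A$ is a triple $(V,a,u)$. Here $V$ is an oriented topological Witt space, $a:V\to A$ and $u:V\to\R^k$ are continuous, and $u^{-1}(0)$ is compact. If $k=0$ we omit $u$.
\end{defn}

Suppose first that $A$ is a polyhedron. Choose a relatively compact open set $O\supset u^{-1}(0)$, and $\delta>0$ such that $|u|>\delta$ on the frontier of $O$. Let $B_\delta$ be the open cube of radius $\delta$. Then $V'=O\cap u^{-1}(B_\delta)$ is proper over $A\times B_\delta$. We define $\langle V,a,u\rangle\in\K_*(A)$ by
\[
[V',(a,u)]=\langle V,a,u\rangle\times\sgn(B_\delta).
\]
By Theorem \ref{t:abs}(a) this is unchanged when $\delta$ decreases. Two choices of $O$ give the same $V'$ for small $\delta$. So the class is well defined, and it is natural in $A$.

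If $A$ is a compact ENR, write it as a retract of a polyhedron, form the class there, and push it forward by the retraction. Naturality makes the result independent of this choice.

\begin{lemma}\label{l:cycles}
The classes of cycles have the following properties.
\begin{enumerate}[\rm(a)]
\item They depend only on the germ along $u^{-1}(0)$, are natural in $A$, and are multiplicative. Moreover $\langle\R^k,\pt,\id\rangle=1$.
\item For $\mu:A\to S^l=\R^l\cup\{\infty\}$ we have
$\mu^*\beta_l\cap\langle V,a,u\rangle=\langle(\mu a)^{-1}(\R^l),a,(u,\mu a)\rangle$.
\item Let $(V,a,u)$ be as in a cycle, except that instead of compactness we are given $s:V\to\R$ which is proper on $u^{-1}(0)$. Suppose that for $j=0,1$, over a small interval about $j$, the triple is the product of a cycle $c_j$ with that interval. Then $\langle c_0\rangle=\langle c_1\rangle$.
\item Let $(V,a,(u,t))$ be a cycle in which $t:V\to\R^l$ is an oriented topological Witt submersion inducing the orientation of $V$. Then $\langle V,a,(u,t)\rangle=\langle t^{-1}(0),a,u\rangle$.
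\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Theorem \ref{t:abs}. Cap product with $\mu^*\beta_l$ is computed by pushing forward along $(\id,\mu):A\to A\times S^l$, restricting to $A\times B_\delta$, and dividing by $\sgn(B_\delta)$. So (b) follows from Theorem \ref{t:abs}(a).

For (c), let $I$ be a bounded open interval containing $[0,1]$. Cutting down $V$ as above, we get a class in $\K_*(A\times B_\delta\times I)\cong\K_*(A)$. Restrict it to small intervals about $0$ and about $1$. By Theorem \ref{t:abs}(a),(b), it corresponds to both $\langle c_0\rangle$ and $\langle c_1\rangle$.

For (d), choose a continuous $\chi:\R\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Put
\[
\mathcal V=\{(z,w,s)\in V\times\R^l\times\R:\ t(z)=\chi(s)w\}.
\]
This is a pull-back of $t$ to $\R^l\times\R$, hence an oriented topological Witt space. Equip it with the maps $a(z)$ and $(u(z),w)$. The zero set of the latter is the product of a compact set with $\R$. At $s=1$ we find the given cycle. At $s=0$ we find the product of $(t^{-1}(0),a,u)$ with $(\R^l,\pt,\id)$. Now apply (c) and (a).
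\end{proof}

\subsection{Correspondences}
\begin{defn}
A \textbf{correspondence} from $X$ to $Y$, both compact ENRs, is a tuple $(E,\pi,q,u)$. Here $\pi:E\to X$ is continuous, $q:E\to Y$ is an oriented topological Witt submersion, and $u:E\to\R^k$ is continuous with compact zero set. If $c=(V,(b,a),w)$ is a cycle over $Y\times A$, we obtain a cycle over $X\times A$:
\[
E\circ c=\big(E\times_YV,\ (\pi,a),\ (u,w)\big).
\]
\end{defn}

Embed $Y$ in $\R^N$ with $N$ even. Choose a compact smooth $N$-dimensional submanifold $P$ that contains $Y$ in its interior and retracts onto it. Let $M\supset P$ be the double of $P$, and let $r:M\to Y$ be the fold map followed by the retraction.

\begin{thm}\label{t:corr}
For every correspondence there is a unique class $[E]\in\KK^*(X,Y)$, of degree the fiber dimension of $q$, such that
\begin{equation}\label{e:char}
[E]\otimes_Y\langle c\rangle=\langle E\circ c\rangle\in\K_*(X\times A)
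\end{equation}
for all compact ENRs $A$ and all cycles $c$ over $Y\times A$. It is already determined by \eqref{e:char} for the single cycle $(M,(r',\id))$ over $Y\times M$, where $r'$ is any map homotopic to $r$.
\end{thm}

\begin{proof}
Since $\sgn(M)$ is an orientation, Poincar\'e duality says that $\gamma\mapsto\gamma\otimes_M\Delta_*\sgn(M)$ is a bijection $\KK^*(X,M)\to\K_*(X\times M)$. Here $\Delta$ is the diagonal of $M$. Thus \eqref{e:char} for the cycle $(M,(r',\id))$ determines $[E]\otimes[r]$. The map $r$ has a section, so this determines $[E]$.

For existence, choose a cutoff function $\chi\ge0$ on $\R^N$ that equals $1$ near $0$ and has very small support. Define $\mu:M\times Y\to S^N$ by $\mu(m,y)=(m-y)/\chi(m-y)$ for $m\in P$, and by $\mu=\infty$ otherwise. Put
\[
\gamma=\langle E\times_YM,(\pi,\pr_M),u\rangle\in\K_*(X\times M),\qquad [E]=\mu^*\beta_N\otimes_M\gamma.
\]
Here the fiber product is taken along $r$, and $\mu^*\beta_N\in\KK^0(\pt,M\times Y)$.

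By associativity of the Kasparov product, $[E]\otimes_Y\langle c\rangle$ is the push-forward to $X\times A$ of $\mu^*\beta_N\cap(\gamma\times\langle c\rangle)$. By Lemma \ref{l:cycles}(a),(b), it equals
\[
\big\langle (E\times_Y\operatorname{int}P)\times V,\ (\pi,a),\ (u,w,t)\big\rangle,\qquad t(e,m,z)=m-b(z).
\]
Locally this space is $W\times\operatorname{int}P\times V$, and we may replace the coordinate $m$ by $t$. So $t$ is an oriented Witt submersion. Because $r|_Y=\id$, its fiber over $0$ is $E\times_YV$. Lemma \ref{l:cycles}(d) now gives \eqref{e:char}.
\end{proof}

\begin{cor}\label{c:corr}
The class $[E]$ depends only on the germ of $E$ along $u^{-1}(0)$, and the following hold.
\begin{enumerate}[\rm(a)]
\item If $(E',\pi',q',u')$ is a correspondence from $Y$ to $Z$, then $[E]\otimes[E']$ is the class of the correspondence $(E\times_YE',\pi,q',(u,u'))$.
\item For a continuous map $g:Y\to X$, the class of $(Y,g,\id,0)$ is $[g]$.
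\item Suppose that $u=(u_1,t)$ and that $(q,t):E\to Y\times\R^l$ is an oriented topological Witt submersion inducing the orientation of $q$. Then $[E]$ is the class of $(t^{-1}(0),\pi,q,u_1)$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case both classes satisfy the same identities \eqref{e:char}. For the first assertion and for (b) this is Lemma \ref{l:cycles}(a). For (a) it is associativity of fiber products. For (c), the map $t:E\times_YV\to\R^l$ is a Witt submersion, and Lemma \ref{l:cycles}(d) applies.
\end{proof}

For an oriented topological Witt submersion $p:X\to Y$ of compact ENRs we define
\begin{equation}\label{e:sigmap}
\Sigma(p)=[(X,\id,p,0)].
\end{equation}
Corollary \ref{c:corr}(a) gives functoriality. Let $p_1:X_1\to Y_1$ be the pull-back of $p$ along a map $g:Y_1\to Y$ of compact ENRs, and let $g':X_1\to X$ be the induced map. Then (a) and (b) give base change:
\[
\Sigma(p)\otimes[g]=[g']\otimes\Sigma(p_1).
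\]
This proves Theorem \ref{B}, except for the comparison with $\San(p)$.

\section{Transfer along a Witt map}\label{s:smooth}

\subsection{Thickenings}
A smooth stratified map $q:E\to Y$ is a \textbf{smooth Witt submersion} if it is locally on $E$ stratified diffeomorphic, over $Y$, to a projection $W\times Y'\to Y'$. Here $W$ is a smoothly stratified Witt pseudomanifold and $Y'\subset Y$ is open. Such maps are closed under composition.

\begin{defn}\label{def:wittmap}
Let $f:X\to Y$ be a smooth stratified map of pseudomanifolds. A \textbf{thickening} of $f$ is a smooth Witt submersion $F:U\to Y$ with $F(x,0)=f(x)$, where $U$ is an open neighborhood of $X\times0$ in $X\times\R^k$. We write $v:U\to\R^k$ for the projection. The map $f$ is a \textbf{Witt map} if it has thickenings locally on $X$.

An orientation of the submersion $F$ induces an orientation of $TX_\reg\ominus f^*TY_\reg$, and is determined by it near $X\times0$. An \emph{orientation} of $f$ is an orientation of this virtual bundle which is locally induced in this way. Thickenings of oriented maps are always taken to be compatibly oriented.
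\end{defn}

A bundle with Witt fibers is its own thickening. Let $N\subset Y$ be the tubular neighborhood of a normally non-singular inclusion of a compact $X$. Choose a complement with $N\oplus N'=X\times\R^k$. The projection $X\times\R^k\to N\subset Y$ is a thickening.

For the inverse function theorem we need only the directions along a stratum.

\begin{lemma}\label{l:ift}
Let $q:E\to Y$ be a smooth Witt submersion and let $v:E\to\R^k$ be smooth, with $k$ of any parity. Suppose that the differential of $(q,v)$ at $z$ maps the tangent space of the stratum through $z$ onto that of the stratum of $Y\times\R^k$ through $(q,v)(z)$. Then $(q,v)$ is a smooth Witt submersion near $z$.
\end{lemma}

\begin{proof}
Choose a product chart for $q$ and a conical chart of the fiber centered at $z$. This identifies a neighborhood of $z$ with $T\times\R^a$, where $T=C(L)\times Y'$, and $q$ with the projection to $Y'$. Let $w$ be the coordinate on $\R^a$. The hypothesis says that $\partial v/\partial w$ is onto at $z$. Split $w=(w',w'')$ so that $\partial v/\partial w'$ is invertible there.

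The function $v$ is smooth on $\res(T)\times\R^a$ and descends to $T\times\R^a$. Hence $\partial v/\partial w'$ descends as well, and it is invertible on a neighborhood of $z$. Apply the inverse function theorem with parameter in $\res(T)$ to
\[
(\tau,w',w'')\longmapsto(\tau,v,w'').
\]
On a smaller neighborhood this is a diffeomorphism of resolutions, and both it and its inverse preserve the boundary fibrations. By \cite[Theorem 2.10]{ABP1} it is a stratified diffeomorphism. In the new coordinates $(q,v)$ is a projection whose fiber is open in $C(L)\times\R^{a-k}$, and this is a Witt space.
\end{proof}

\subsection{Independence of the thickening}
Let $X$ and $Y$ be compact, and let $f:X\to Y$ be an oriented Witt map. A thickening defines a correspondence $(U,\pr_X,F,v)$ from $X$ to $Y$, whose class we denote by $[F]$.

A \emph{deformation} of $Y$ is a family of maps $\Phi_t:Y\to Y$, $t\in\R^m$, such that $\Phi_0=\id$ and $(y,t)\mapsto(\Phi_t(y),t)$ is a stratified diffeomorphism. Put
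\[
f_\Phi(x,t)=\Phi_t(f(x)).
\]
Say that $\Phi$ is \emph{transverse at $x$} if the differential of $f_\Phi$ at $(x,0)$ is surjective from the stratum through $(x,0)$ to the stratum through $f(x)$.

\begin{lemma}\label{l:deform}
\begin{enumerate}[\rm(a)]
\item Let $\Phi$ be transverse at $x$, and let $F$ be a thickening of $f$ near $x$. Put $G(x',v,t)=\Phi_t(F(x',v))$. Then $(G,t)$ and $(G,v)$ are smooth Witt submersions near $(x,0,0)$. Hence $f_\Phi$ is a smooth Witt submersion near $(x,0)$.
\item There is a deformation that is transverse at every point of $X$. For any such $\Phi$, the map $f_\Phi$ restricts to a thickening of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $(G,t)$ is $F\times\id$ followed by a stratified diffeomorphism of $Y\times\R^m$. So it is a smooth Witt submersion, and therefore so is $G$.

Now consider $(G,v)$ on the stratum through $(x,0,0)$. The function $v$ is a submersion there, and on the kernel of $dv$ the differential of $G$ is that of $f_\Phi$. So transversality is exactly the hypothesis of Lemma \ref{l:ift}, and $(G,v)$ is a smooth Witt submersion. Its restriction over $v=0$ is $f_\Phi$.

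(b) Fix $x$, and a chart $\R^h\times C(L)$ centered at $f(x)$. Choose a smooth family $\vartheta_t$ of diffeomorphisms of $\R^h$, supported in a fixed compact set, with $\vartheta_0=\id$ and $\vartheta_t(0)=t$ for small $t$. Let $\chi$ be a cutoff function of the cone radius $\rho$, equal to $1$ near $0$. Then
\[
(b,[\rho,z])\longmapsto(\vartheta_{\chi(\rho)t}(b),[\rho,z])
\]
extends by the identity to a deformation that is transverse at $x$. (If $h$ is odd, add a dummy parameter.)

A smooth Witt submersion is a submersion on every stratum. So, by (a), the set of points at which a given deformation is transverse is open. A composite $\Phi_t\circ\Psi_s$ is transverse wherever one of its factors is. Compactness of $X$ now gives a deformation that is transverse everywhere.

By (a), $f_\Phi$ is then a smooth Witt submersion near $X\times0$. Each local thickening orients it locally, through $G$. These orientations agree on overlaps, since they all induce the given orientation of $f$.
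\end{proof}

\begin{thm}\label{t:indep}
The class $[F]\in\KK^*(X,Y)$ is the same for all thickenings $F$ of $f$.
\end{thm}

\begin{proof}
Fix a deformation $\Phi$ that is transverse everywhere, and let $F$ be any thickening. By Lemma \ref{l:deform}(a), both $(G,t)$ and $(G,v)$ are Witt submersions on some open neighborhood $E$ of $X\times0\times0$ in $X\times\R^k\times\R^m$. Apply Corollary \ref{c:corr}(c) to the correspondence $(E,\pr_X,G,(v,t))$ twice. Setting $t=0$ gives $[E]=[F]$, and setting $v=0$ gives $[E]=[f_\Phi]$. Thus $[F]=[f_\Phi]$, and the right hand side does not involve $F$.
\end{proof}

\begin{defn}
The \textbf{Gysin class} of an oriented Witt map $f$ is $\Sigma(f)=[F]$, for any thickening $F$.
\end{defn}

If $f$ is itself a smooth Witt submersion, this agrees with \eqref{e:sigmap}.

\begin{remark}
Write $f=(f_1,f_2)$ in a chart $\R^h\times C(L)$ centered at $f(x)$. If $f_2$ is a smooth Witt submersion near $x$, then $(f_1+v,f_2)$ is a local thickening. Conversely, let $f$ be a Witt map. Apply Lemma \ref{l:deform}(a) to the deformation constructed from this chart. It shows that $f_2\circ\pr_X$ is a smooth Witt submersion near $(x,0)$. By Lemma \ref{l:ift} so is $(f_2\circ\pr_X,t)$, and hence so is $f_2$. This is the description of Witt maps given in the introduction.
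\end{remark}

\subsection{Comparison with the analytic classes}
We use the following results of \cite{ABP1}. They allow non-compact spaces.
\begin{enumerate}[({A}1)]
\item The classes $\San$ of bundles are functorial. In particular, over an oriented Witt base, $\San(p)$ takes the signature class of the base to that of the total space (Theorem 5.15 and Corollary 5.17).
\item For a proper continuous map $g$ into the base, $\San(p)\otimes[g]=[g']\otimes\Sigma_g$. Here $g'$ is the induced map of total spaces and $\Sigma_g$ is the normalized class of the pulled-back family of operators (proof of Theorem 5.21, and Remark 5.23).
\item The class $\sgn$ is compatible with restriction to open subsets (Lemma 6.4).
\item Let $A$ be a compact polyhedron. Two $\Z[\frac12][t]$-linear maps from the Witt bordism of $A$, localized away from $2$, to a $\Z[\frac12][t^{\pm1}]$-module are equal if they agree on smooth manifolds. Here $t$ acts by product with $\mathbb{CP}^2$, and Witt bordism may be taken to be smoothly stratified. The map $[a:V\to A]\mapsto a_*\sgn(V)$ is linear in this sense (Proposition 4.5, Lemma 7.4 and Proposition 7.5).
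\end{enumerate}

\begin{lemma}\label{l:normal}
Let $(V,a,u)$ be a cycle with $V$ smoothly stratified and $(a,u):V\to A\times\R^k$ proper. Then
\[
\langle V,a,u\rangle=\beta_k\otimes_{\R^k}(a,u)_*\sgn(V).
\]
In particular $\langle V,\id\rangle=\sgn(V)$ if $V$ is closed.
\end{lemma}

\begin{proof}
For closed $V$ and $k=0$, the left hand side is a Witt bordism invariant by Lemma \ref{l:cycles}(c). It is $t$-linear by Lemma \ref{l:cycles}(a), and it equals $a_*\sgn(V)$ on manifolds. So (A4) proves this case.

In general, choose a proper smooth function $\rho:V\to[0,\infty)$. Choose a number $c$ that is a regular value on every stratum and exceeds the maximum of $\rho$ on $u^{-1}(0)$. By Lemma \ref{l:ift},
\[
\widehat V=\{(z,s)\in V\times\R:\ \rho(z)+s^2=c\}
\]
is a closed smoothly stratified Witt space. Its open subset $\{s>0\}$ is identified with $\{\rho<c\}\subset V$, and $a$ extends over $\widehat V$.

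Let $\chi\geq0$ be a cutoff function supported in this open subset and equal to $1$ near $u^{-1}(0)$. Put $\mu=u/\chi:\widehat V\to S^k$, with $\mu=\infty$ where $\chi=0$. By Lemma \ref{l:cycles}(b) and the closed case,
\[
\langle V,a,u\rangle=a_*\big(\mu^*\beta_k\cap\sgn(\widehat V)\big).
\]
Represent $\beta_k$ with support near $0$. Then (A3) identifies this with the stated expression.
\end{proof}

To apply (A1) to a pulled-back bundle we need that bundle to be smooth. As in \cite[\S5.1]{ABP1}, where this is used to form the grid resolution and hence to define $\San(p)$, the transition functions of a bundle with fiber $W$ lift to continuous maps $Y'\times\res(W)\to\res(W)$ that are smooth on $\res(Y')\times\res(W)$.

Let $M$ be a manifold. Call $g:M\to Y$ \emph{weakly smooth} if $\varphi\circ(g\times\id_T)$ is smooth whenever $T$ is a manifold with corners and $\varphi$ is a continuous function on an open subset of $Y\times T$ whose lift to $\res(Y)\times T$ is smooth. The pull-back of a bundle along a weakly smooth map has smooth transition functions. It is thus a smoothly stratified bundle, and the pulled-back operators are its vertical signature operators.

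\begin{lemma}\label{l:smoothing}
Every map $g$ from a closed manifold $M$ to $Y$ is homotopic to a weakly smooth one.
\end{lemma}

\begin{proof}
In a conical chart, dilation is defined by $\lambda\cdot(b,[\rho,z])=(\lambda b,[\lambda\rho,z])$ for $\lambda\in[0,1]$. It lifts to a smooth map on resolutions. Suppose $g$ takes values in the chart and $\lambda:M\to[0,1]$ is smooth. Then $\lambda\cdot g$ is weakly smooth wherever $g$ is, because $\varphi(\lambda\cdot y,\tau)$ is an admissible function on $Y\times[0,1]\times T$. It is also weakly smooth on the interior of $\lambda^{-1}(0)$, where it is constant.

Triangulate $M$, and let $n=\dim M$. Let $O_j$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. For fixed $j$ these stars are disjoint. Choose compact sets $C_j\subset O_j$ whose interiors cover $M$.

For $j=0,\dots,n$ in turn, replace $g$ on each star of $O_j$ by $\lambda\cdot g$. Here $\lambda=0$ on $C_j$, and $\lambda=1$ outside a compact subset of $O_j$. Each step preserves the homotopy class, and the final map is weakly smooth.

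It remains to ensure that at each step every star is mapped into a conical chart. By descending induction choose $\eps_n,\dots,\eps_0,\delta>0$ such that every set of diameter at most $\delta+2\sum_{i<j}\eps_i$ lies in a conical chart of diameter at most $\eps_j$. Use these charts at step $j$, and take the triangulation so fine that the original images of the stars have diameter at most $\delta$.
\end{proof}

\begin{prop}\label{p:compare}
Let $f=p\circ i$, with $i:X\to Z$ and $p:Z\to Y$ as in Theorem \ref{A}(i). The space $Z$ need not be compact. Then $f$ is an oriented Witt map and $\Sigma(f)=\San(i)\otimes\San(p)$.
\end{prop}

\begin{proof}
Let $\pi:N\to X$ be the normal bundle, regarded as an open subset of $Z$. Let $e\in\KK(N,Z)$ be the class of extension by zero. By definition \cite[Definition 6.6]{ABP1}, $\San(i)=\San(\pi)^{-1}\otimes e$.

Write $N\oplus N'=X\times\R^k$, and let $\varrho:X\times\R^k\to N$ be the projection. Then $F=p\varrho$ is a thickening of $f$. By (A1), $\San(\varrho)\otimes\San(\pi)=1_X\times\sgn(\R^k)$. Therefore
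\begin{equation}\label{e:four}
\San(i)\otimes\San(p)=(1_X\times\beta_k)\otimes\San(\varrho)\otimes e\otimes\San(p).
\end{equation}

Take $M$ and $r'$ as in Theorem \ref{t:corr}, with $r'$ weakly smooth. Let $Z_M$, $N_M$ and $E_M$ be the fiber products with $M$, over $Y$, of $Z$, $N$ and $X\times\R^k$. They are closed subsets of $Z\times M$, $N\times M$ and $X\times\R^k\times M$. Denote each of these inclusions by $\iota$. We apply the factors of \eqref{e:four}, from right to left, to the class $(r',\id)_*\sgn(M)$.
\begin{itemize}
\item The bundle $Z_M\to M$ is smooth. By (A2) for $p\times\id_M$, and by (A1), the factor $\San(p)$ yields $\iota_*\sgn(Z_M)$.
\item By (A3), the factor $e$ then yields $\iota_*\sgn(N_M)$.
\item The Euclidean vector bundle $E_M\to N_M$ is isomorphic to a smooth one: approximate a projection defining it by a smooth projection. By (A2) and (A1), the factor $\San(\varrho)$ yields $\iota_*\sgn(E_M)$, for the resulting smooth structure on $E_M$.
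\item By Lemma \ref{l:normal}, the last factor yields $\langle E_M,(\pr_X,\pr_M),v\rangle$.
\end{itemize}
The final class does not depend on the smooth structure of $E_M$. It is the right hand side of \eqref{e:char} for the correspondence defined by $F$ and the cycle $(M,(r',\id))$. By Theorem \ref{t:corr}, the product \eqref{e:four} equals $[F]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Proposition \ref{p:compare} is Theorem \ref{A}(i). Its case $i=\id$ completes the proof of Theorem \ref{B}.

Let $F$ and $F'$ be thickenings of $f:X\to Y$ and $g:Y\to Z$. Then $(x,v,w)\mapsto F'(F(x,v),w)$ is a thickening of $gf$, so $gf$ is an oriented Witt map. Its correspondence is the fiber product of the correspondences of $F$ and $F'$. Thus (ii) follows from Corollary \ref{c:corr}(a),(b).

For (iii), we use Lemma \ref{l:normal}, then \eqref{e:char}, then Lemma \ref{l:cycles}(a):
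\[
\Sigma(f)\otimes\sgn(Y)=[F]\otimes\langle Y,\id\rangle=\langle U,\pr_X,v\rangle=\langle X,\id\rangle=\sgn(X).
\]

For (iv), suppose that $f$ is an oriented Witt map for two smooth stratified structures on the space $X$, and that the orientations agree on the common regular part. Composing two deformations, we find a $\Phi$ that is transverse everywhere for both structures. Both Gysin classes equal $[f_\Phi]$, and this class depends only on the continuous map $f_\Phi$ and its orientation.
\end{proof}

\section{The limits of invariance and of functoriality}\label{s:limits}

Let $L=S^3\times S^6$. Write its suspension as $X=C_-\cup_LC_+$, where $C_\pm$ are closed cones with radius $\rho\in[0,1]$. Since $\dim L=9$ is odd, $X$ is a Witt space.

\subsection{A diffeomorphism with non-trivial normal derivative}
\begin{lemma}\label{l:G}
There are a diffeomorphism $g$ of $L$, an orientation preserving diffeomorphism $G=(G_1,G_2)$ of $L\times\R^{12}$, and a smooth map $\gamma:L\to\mathrm{SO}(12)$ with the following properties.
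\begin{enumerate}[\rm(a)]
\item $G=g\times\id$ outside a compact set.
\item $G(z,v)=(z,\gamma(z)v)$ for small $|v|$.
\item The vector bundle $\xi\to X$ with clutching function $\gamma$ has $p_1(\xi)\neq0$ in $H^4(X;\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha:S^3\to\mathrm{SO}(7)$ be a smooth map representing $24$ times a generator of $\pi_3(\mathrm{SO}(7))=\Z$. Put $g(a,b)=(a,\alpha(a)b)$. The space of degree one self-maps of $S^6$ has third homotopy group $\pi_9(S^6)=\Z/24$. So $g$ is homotopic to the identity.

The embeddings $z\mapsto(g(z),0)$ and $z\mapsto(z,0)$ of $L$ in $L\times\R^{12}$ are thus homotopic. Since $21\ge2\cdot9+2$, they are isotopic. By isotopy extension and the uniqueness of tubular neighborhoods, a compactly supported isotopy carries $g\times\id$ to a diffeomorphism $G$ satisfying (a) and (b).

The mapping torus $T_g$ is the sphere bundle of a rank $7$ bundle $\eta$ over $S^3\times S^1$. This bundle is pulled back by a degree one map from the bundle over $S^4$ with clutching function $\alpha$. So $p_1(\eta)\neq0$ rationally. The base is parallelizable and the fiber is $5$-connected, hence $p_1(T_g)\neq0$ rationally.

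As $G$ is isotopic to $g\times\id$, we have $T_G\cong T_g\times\R^{12}$. By (b), $T_G$ contains $L\times S^1$ as a submanifold, and the inclusion is a homotopy equivalence. This submanifold is stably parallelizable. So its normal bundle, which is the mapping torus of $\gamma$, has nonzero rational $p_1$. That bundle is pulled back from $X$ with its two poles identified, and (c) follows.
\end{proof}

\subsection{Failure of topological invariance}
\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $S=\R^{12}\cup\{\infty\}$, and extend $G$ to $L\times S$ using (a). Put
\[
Y=X\times S,\qquad Y'=(C_-\times S)\cup_G(C_+\times S),
\]
where $(z,v)\in\partial C_+\times S$ is glued to $G(z,v)\in\partial C_-\times S$. Both are closed oriented smoothly stratified Witt spaces. In both, $x\mapsto(x,0)$ is a normally non-singular inclusion of $X$. We call these inclusions $j$ and $j'$. The normal bundle of $j$ is trivial, and by (b) that of $j'$ is $\xi$.

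Choose a smooth function $\lambda$ on $[0,1]$, positive on $(0,1]$, with $\lambda(\rho)=\rho$ near $0$ and $\lambda=1$ near $1$. Define $h:Y'\to Y$ to be the identity on $C_-\times S$ and over the vertex of $C_+$. Elsewhere on $C_+\times S$ put
\[
h([\rho,z],v)=\Big(\big[\rho,\,G_1(z,v/\lambda(\rho))\big],\ \lambda(\rho)\,G_2(z,v/\lambda(\rho))\Big).
\]
This is compatible with the gluing, and it is a diffeomorphism on each stratum.

By (a), $G_2(z,w)-w$ is bounded. So $h$ moves the coordinate $v$ by $O(\rho)$, and $h$ is continuous over the vertex. Hence $h$ is a homeomorphism. It preserves orientations, and $hj'=j$ by (b).

Near the vertex of $C_+$, and for a suitable constant $c$, the map $h$ equals $C(g)\times\id$ on the region $|v|\ge c\rho$. On the region $|v|\le c\rho$ it is the cone on a diffeomorphism of the compact manifold $L\times\{|w|\le c\}$. So $h$ is bi-Lipschitz for wedge metrics.

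Let $j_H^!$ and $j'^!_H$ be the Gysin maps in rational homology. They are defined by the ordinary Thom classes, so $j'^!_H=j^!_H\circ h_*$. The Chern character formula for the signature Thom class gives
\[
\ch(j^!b)=j_H^!\ch(b),\qquad \ch(j'^!b')=\widehat L(\xi)^{-1}\cap j'^!_H\ch(b').
\]
Here $\widehat L=1+\frac1{12}p_1+\cdots$ is the multiplicative class of $(x/2)\coth(x/2)$.

By Lemma \ref{l:G}(c) there is $x\in\K_0(X)$ with $\langle p_1(\xi),\ch x\rangle\ne0$. Let $p'=\pr_X\circ h$. This is a topologically trivial sphere bundle, and $p'j'=\id_X$. Put $b'=p'^!x$. By Theorem \ref{B}, $h_*b'=\pr_X^!x$, and so $j^!h_*b'=x$ by Theorem \ref{A}(ii). Consequently
\[
\ch(j'^!p'^!x)=\ch(j'^!b')=\widehat L(\xi)^{-1}\cap\ch x\ne\ch x=\ch(j^!h_*b').
\]
This proves both assertions.
\end{proof}

\subsection{Failure for arbitrary maps}
\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $\sigma\in[0,1]$ be the suspension coordinate, and regard $L$ as a subset of $\R^{11}$. The map $[\sigma,z]\mapsto(\sigma,\sin(\pi\sigma)z)$ is smooth and injective on $X$. Doubling a neighborhood of its image, we obtain a closed oriented manifold $M$, an oriented Witt map $s:X\to M$, and a continuous map $r:M\to X$ with $rs=\id$.

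If $\Sigma$ extended to a functor on all continuous maps, we would have $s^!r^!=\id$. So $s^!:\K_*(M)\to\K_*(X)$ would be onto.

Apply \eqref{e:char} to the diagonal cycle of $M$. A thickening of $s$ is homotopic to $s\circ\pr_X$ near $X\times0$, so we get
\[
\Sigma(s)\otimes_M\Delta_*\sgn(M)=(\id,s)_*\sgn(X).
\]
Hence $s^!(\zeta\cap\sgn(M))=s^*\zeta\cap\sgn(X)$ for all $\zeta\in\K^*(M)$. By Poincar\'e duality on $M$, the image of $s^!$ lies in $\K^*(X)\cap\sgn(X)$.

On a suspension, the cap product of a reduced cohomology class with any homology class is a multiple of the class of a point. So $\K^*(X)\cap\sgn(X)$ has rank at most $2$. But $\K_*(X)$ has rank $4$, a contradiction.
\end{proof}

\end{document}
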